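\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\har}{\mu_{\mathrm{har}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Exact Constant for Blind Search on the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In blind search, a token starts at a random point of $\{1,\dots,n\}$ and tries to reach $0$ by steps drawn independently from a fixed distribution $\mu$. Steps that would overshoot are discarded. Dietzfelbinger, Rowe, Wegener, and Woelfel showed that, for the best $\mu$, the number $T$ of rounds has expectation $\Theta((\log n)^2)$. We prove that
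$\min_\mu \E_\mu(T)=\frac{6}{\pi^2}(\ln n)^2+O(\log n)$.
Moreover, for every $t$ the harmonic distribution maximizes the probability of finishing within $t$ rounds, up to an additive $o(1)$, and every asymptotically optimal distribution is close to harmonic on almost all scales. The proofs rest on a symmetry between step distributions and potential functions. We also extend the bound $\Omega((\log n)^2)$ to the minimization of an arbitrary unimodal function, which answers a question of the same authors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW08} introduced the following search process on $A=\{0,\dots,n\}$. A \emph{strategy} is a probability distribution $\mu$ on $\{1,\dots,n\}$.
\begin{itemize}
\item A token starts at a uniformly random point of $\{1,\dots,n\}$.
\item Each round draws a fresh step $d$ from $\mu$. A token at $x\ge d$ \emph{accepts} the step and goes to $x-d$. A token at $x<d$ \emph{rejects} it and does not move.
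\end{itemize}
The cost $T$ is the number of rounds until the token is at $0$. The main theorem of~\cite{DRWW08} says that $\E_\mu(T)=\Omega((\log n)^2)$ for every $\mu$. Many strategies attain this order. One is the uniform distribution on the powers of $2$. Another is the harmonic distribution
\[
\har(d)=\frac1{dH_n},\qquad H_n=\sum_{d=1}^n\frac1d .
\]
The order of growth therefore does not tell us which strategy to use.

We determine the leading constant. For every $n\ge1$,
\begin{equation}\label{eq:main}
\frac6{\pi^2}\,(H_n-1)^2\;\le\;\min_\mu\E_\mu(T)\;\le\;\E_{\har}(T)\;\le\;\frac6{\pi^2}\Bigl(1+\frac1n\Bigr)H_n^2 .
\end{equation}
We then go beyond the expectation. Even a strategy tailored to a given number of rounds cannot beat the success probability of $\har$ by more than $o(1)$ (Theorem~\ref{thm:budget}). Only strategies that resemble $\har$ attain the constant $6/\pi^2$; in particular, the powers of $2$ do not (Theorem~\ref{thm:unique}). The same constant governs blind search on the reals and one-sided greedy routing on a ring (Corollary~\ref{cor:variants}). Finally, a separate argument shows that $\Omega((\log n)^2)$ rounds are needed to minimize any unimodal function, also when steps in both directions are allowed (Theorem~\ref{thm:unimodal}).

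\subsection{Motivation and background}

The process describes local search on an increasing function when the step distribution is never adapted. The journal version~\cite{DRWW10} of~\cite{DRWW08} proves the bound $\Theta((\log n)^2)$ for real positions and steps as well. As discussed in~\cite{DRWW11}, it follows that \emph{some} unimodal functions require $\Omega((\log n)^2)$ rounds. The second open problem of~\cite{DRWW08} asks for this bound for an arbitrary unimodal function. Bierwirth, Doerr, and Lengler~\cite{BDL} recently noted that $T=\Omega((\log n)^2)$ holds with probability at least $1/2$, and applied this to sorting. Closely related lower bounds for greedy routing in Kleinberg's small-world graphs~\cite{Kle} appear in~\cite{ADS,DW09,DW14}. None of these bounds for arbitrary distributions identifies a leading constant.

For the single strategy $\har$, precise results are available under a different name. The \emph{harmonic descent chain}~\cite{AJL} jumps from $x$ to $x-d$ at rate $1/d$, for $1\le d\le x$. Let $Y_x$ be the time it needs to get from $x$ to $0$. Put
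\[
\zeta_2=\sum_{k\ge1}k^{-2}=\frac{\pi^2}6,\qquad \zeta_3=\sum_{k\ge1}k^{-3},\qquad \sigma=\sqrt{2\zeta_3/\zeta_2^3},
\]
and let $Z$ be a standard normal variable. Aldous and Pittel~\cite[Theorems 1.1 and 1.7]{AP}, in whose notation $Y_x$ is $D_{x+1}$, proved that as $x\to\infty$,
\begin{equation}\label{eq:AP}
\E(Y_x)=\frac{\ln x}{\zeta_2}+O(1),\qquad
\frac{Y_x-(\ln x)/\zeta_2}{\sigma\sqrt{\ln x}}\to Z\quad\text{in distribution.}
\end{equation}
So the asymptotic performance of $\har$ is due to them. Our contribution is the matching bounds for all other strategies.

We borrow two ideas. The first is to track an interval of possible positions in place of the token, as in~\cite{DRWW08} and, in a related form, in~\cite{ADS}. The second is to treat the probability of the steps that are still usable as a budget that gets spent, as in~\cite{DW14}.

\subsection{The Markov chain and its drift}

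For integers $a,b$ we write $[a,b]=\{a,\dots,b\}$, unless a real interval is clearly meant. Let $L=\ln n$, let $R_t$ be the position after $t$ rounds, and put
\[
F(x)=\sum_{1\le d\le x}\mu(d),\qquad H(x)=H_x,\qquad F(0)=H(0)=0 .
\]
For functions $f,g\colon A\to\mathbb{R}$ with $f(0)=g(0)=0$ define
\[
B_x(f,g)=\sum_{d=1}^x\bigl(f(d)-f(d-1)\bigr)\bigl(g(x)-g(x-d)\bigr).
\]
In particular $B_0=0$. The drift of a potential $g$ is then
\begin{equation}\label{eq:drift}
\E\bigl(g(R_t)-g(R_{t+1})\mid R_t=x\bigr)=B_x(F,g).
\end{equation}

\section{Upper bound}\label{sec:upper}

We give a short proof of the explicit upper bound in \eqref{eq:main}. We have $\sum_{d+e=k}\frac1{de}=2H_{k-1}/k$, where $d,e\ge1$, and $H_k^2-H_{k-1}^2=2H_{k-1}/k+k^{-2}$. Hence
\begin{equation}\label{eq:BHH}
B_x(H,H)=H_x^2-\sum_{d+e\le x}\frac1{de}=\sum_{k=1}^x\frac1{k^2}.
\end{equation}
Let $g(0)=0$ and $g(x)=H_x+1$ for $x\ge1$. Under $\har$, the drift of $g$ at $x\ge1$ is
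\[
\frac{B_x(H,g)}{H_n}=\frac1{H_n}\Bigl(\sum_{k=1}^x\frac1{k^2}+\frac1x\Bigr)\ge\frac{\zeta_2}{H_n}.
\]
Summing over all rounds gives $\E_{\har}(T)\le H_n\,\E(g(R_0))/\zeta_2$. Since
\begin{equation}\label{eq:avgH}
\E(H(R_0))=\frac1n\sum_{x=1}^nH_x=\Bigl(1+\frac1n\Bigr)H_n-1,
\end{equation}
this is the last inequality in \eqref{eq:main}.

\section{Lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $n\ge1$ and every strategy $\mu$, we have $\E_\mu(T)\ge\frac6{\pi^2}(H_n-1)^2$.
\end{theorem}

If $\mu(1)=0$, then $\E_\mu(T)=\infty$. So in this section we assume $\mu(1)>0$, and the token reaches $0$ almost surely.

\subsection{Intuition}

In \eqref{eq:drift}, the strategy enters through the first argument of $B_x$ and the potential through the second. The form $B_x$ is symmetric, which suggests using the strategy as part of its own potential. For $c>0$ and $\Phi=2H-cF$ we get
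\[
c\,B_x(F,\Phi)=B_x(H,H)-B_x(cF-H,\,cF-H).
\]
The first term is at most $\zeta_2$. If $B_x$ were positive semidefinite, then $\Phi$ would lose at most $\zeta_2/c$ per round. For $c=L$ it starts at about $L$ or more, so about $L^2/\zeta_2$ rounds would be needed.

The form $B_x$ is not positive semidefinite: $B_2(f,f)=f(2)^2-f(1)^2$. However, its average over every initial segment of $A$ is, and only these averages matter.

\subsection{Reformulation of the process}\label{sec:reform}

It is convenient to let $R_0$ be uniform on $[0,n]$. This multiplies $\E(T)$ by $n/(n+1)$ and changes probabilities by at most $1/(n+1)$.

Let $\cF_t$ record the first $t$ steps and which of them were accepted. Put $N_0=n+1$. If $N_{t-1}=N$ and round $t$ draws $d$, put
\[
N_t=\begin{cases}
N&\text{if $d\ge N$,}\\
d&\text{if $d<N$ and the step is rejected,}\\
N-d&\text{if $d<N$ and the step is accepted.}
\end{cases}
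\]
Given $\cF_t$, the position $R_t$ is uniform on $[0,N_t-1]$. This follows by induction: a step $d<N$ is rejected on $[0,d-1]$, and it shifts $[d,N-1]$ onto $[0,N-d-1]$. Given $d$, the last two cases therefore have probabilities $d/N$ and $1-d/N$. We call $N_t$ the \emph{state}. This chain is a slight variant of the one in~\cite[Section 3.2]{DRWW08}.

\subsection{The potential function and its application}

\begin{definition}
For $1\le N\le n+1$ let
\[
\langle f,g\rangle_N=\frac1{2N}\sum_{x=0}^{N-1}\bigl(f(x)-f(N-1-x)\bigr)\bigl(g(x)-g(N-1-x)\bigr),
\]
and write $\|f\|_N^2=\langle f,f\rangle_N\ge0$.
\end{definition}

\begin{lemma}[Main Lemma]\label{lem:main}
If $f(0)=g(0)=0$, then $\frac1N\sum_{x=0}^{N-1}B_x(f,g)=\langle f,g\rangle_N$.
\end{lemma}

We prove the lemma in Section~\ref{sec:proofmain}, after drawing its consequences.

\begin{proposition}\label{prop:general}
Let $g\colon A\to[0,\infty)$ satisfy $g(0)=0$ and $B_x(g,g)\le\beta$ for all $x\in[1,n]$, where $\beta>0$. Then
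\[
\E_\mu(T)\cdot\E(F(R_0))\ge\frac{(\E(g(R_0)))^2}{\beta}.
\]
\end{proposition}

\begin{proof}
Making $R_0$ uniform on $[0,n]$ multiplies each of the three expectations by $n/(n+1)$, so we may do this. We may also assume $g\not\equiv0$. Let $c=\E(g(R_0))/\E(F(R_0))$ and $\Phi=2g-cF$. By \eqref{eq:drift} and the Main Lemma,
\[
\E\bigl(\Phi(R_t)-\Phi(R_{t+1})\mid\cF_t\bigr)=\langle F,\Phi\rangle_{N_t}
=\frac{\|g\|_{N_t}^2-\|cF-g\|_{N_t}^2}{c}.
\]
The Main Lemma also gives $\|g\|_{N_t}^2\le\beta(1-1/N_t)=\beta\,\Pr(T>t\mid\cF_t)$. Take expectations and sum over $t\ge0$. As $\Phi$ is bounded and $\Phi(0)=0$, we obtain
\[
\E(g(R_0))=\E(\Phi(R_0))\le\frac\beta c\,\E(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:BHH} we may take $g=H$ and $\beta=\zeta_2$. Now use $F\le1$ and \eqref{eq:avgH}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:general} is sharp for every $n$. Define positive numbers $\lambda_1,\lambda_2,\dots$, with partial sums $\Lambda(x)$, recursively by $\Lambda(x)^2=1+\sum_{d+e\le x}\lambda_d\lambda_e$ for $x\ge1$. Then $B_x(\Lambda,\Lambda)=1$ for all $x\ge1$. For $g=\Lambda$ and $\mu(d)=\lambda_d/\Lambda(n)$, every step of the proof is an equality. Thus
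\[
\min_\mu\ \E_\mu(T)\cdot\Pr_\mu(\text{the first step is accepted})=\Bigl(\frac1n\sum_{x=1}^n\Lambda(x)\Bigr)^2,
\]
where the minimum is over strategies with $\mu(1)>0$.
\end{remark}

\begin{remark}\label{rem:second}
By \eqref{eq:main}, $\har$ is within $O(\log n)$ of the optimum. This cannot be improved to $o(\log n)$. Aldous and Janson~\cite{AJ} show that $\E(Y_x)-(\ln x)/\zeta_2$ converges. Let $y=\frac1n\sum_{x=1}^n\E(Y_x)$, so that $\E_{\har}(T)=H_ny$. Now use the harmonic distribution on $[1,k]$, where $k=\lceil0.9n\rceil$. From $x\le k$ it needs $H_k\E(Y_x)$ rounds in expectation. From $x>k$ it enters $[0,k]$ with probability at least $(H_k-H_{n-k})/H_k$ per round. Its expected cost is therefore at most $H_k(y+0.1/\ln9+o(1))$. The saving is at least $\bigl(\ln(10/9)/\zeta_2-0.1/\ln9-o(1)\bigr)L$, which exceeds $0.01L$ for large $n$.
\end{remark}

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:main})}\label{sec:proofmain}

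Substituting $z=x-d$ gives
\[
B_x(f,g)=f(x)g(x)-\sum_{z=0}^{x-1}\bigl(f(x-z)-f(x-z-1)\bigr)g(z).
\]
When we sum over $x<N$, the differences that multiply $g(z)$ telescope to $f(N-1-z)$. Hence
\[
\sum_{x=0}^{N-1}B_x(f,g)=\sum_{x=0}^{N-1}\bigl(f(x)-f(N-1-x)\bigr)g(x).
\]
Average the right-hand side with the same sum after the substitution $x\mapsto N-1-x$. The result is $N\langle f,g\rangle_N$.\qed

\section{Lower bound for a fixed number of rounds}\label{sec:budget}

A strategy with a large expected cost might still have a good chance of finishing early. The first theorem of this section rules this out. The second describes the asymptotically optimal strategies.

\begin{theorem}\label{thm:budget}
As $n\to\infty$, uniformly in $t$,
\[
\sup_\mu\Pr_\mu(T\le t)=\Pr_{\har}(T\le t)+o(1)
=\Pr\Bigl(Z\le\frac{t-L^2/\zeta_2}{\sigma L^{3/2}}\Bigr)+o(1).
\]
\end{theorem}

\begin{theorem}\label{thm:unique}
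Suppose that $\E_{\mu_n}(T)\le(1+o(1))L^2/\zeta_2$ along some sequence $n\to\infty$. Then for every fixed $b>1$,
\[
\int_1^n\Bigl|\,L\sum_{a<d\le ba}\mu_n(d)-\ln b\,\Bigr|\,\frac{da}a=o(L).
\]
\end{theorem}

If $\mu_n$ uses only $O(\log n)$ step sizes and $b$ is close to $1$, then the inner sum vanishes on a set of $da/a$-measure at least $L/2$. Such strategies therefore lose a constant factor greater than $1$.

\subsection{Intuition and definitions}

In Section~\ref{sec:lower} we discarded the term $\|cF-H\|_N^2$. In a fast run this term must be small most of the time. If it is small at $N$, then $cF-H$ is almost invariant under the reflection of $[0,N-1]$. Two nearby reflections compose to a short translation, and this forces $cF-H$ to be almost constant. The fluctuations of the potential are then the same as under $\har$. Scales that carry very much probability have to be treated separately.

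Let $n$ be large, let $\mu$ be arbitrary, and let $R_0$ be uniform on $[0,n]$. Fix $\varepsilon=\varepsilon(n)\to0$ with $\varepsilon\ge L^{-1/3}$, and a positive integer $t_n\le(1+\varepsilon)L^2/\zeta_2$. Note that $t_n\le L^2$. All estimates below are uniform in $\mu$ and in the state. Put
\[
\tau=\varepsilon^{1/10},\qquad K=(\ln L)^2,\qquad U=\min\{t\mid N_t\le L^{10}\}.
\]
It suffices to study $U$, because
\begin{equation}\label{eq:TU}
\Pr(T\le t)=\E(1/N_t)\le\Pr(U\le t)+L^{-10}.
\end{equation}

Call a block $I_i=[2^i,2^{i+1}-1]$ \emph{heavy} if $L\mu(I_i)>K$, and \emph{light} otherwise. Steps and rounds inherit these names. Let $\chi_t$ be the indicator that round $t$ is light. Put $m(d)=L\mu(d)$ for light $d$ and $m(d)=0$ for heavy $d$, and define
\[
G(x)=\sum_{d\le x}m(d),\qquad r=L-G(n),\qquad \Delta=G-H,\qquad q(N)=\|\Delta\|_N^2 .
\]
There are at most $r/K$ heavy blocks.

\begin{definition}
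A state $N$ is \emph{good} if $q(N)\le\tau^4$, and \emph{bad} otherwise. A good state $N>L^{10}$ is \emph{rigid} if there is a good state $N'$ with $(1-3\tau)N\le N'\le(1-\tau)N$.
\end{definition}

Write $\bar g(N)=\frac1N\sum_{x<N}g(x)$, so that $\bar H(N)=H_N-1$. The \emph{progress} in round $t$ is $\xi_t=\bar H(N_{t-1})-\bar H(N_t)$. With $\ell_t=\ln(N_{t-1}/N_t)$ we have
\begin{equation}\label{eq:xi}
0\le\xi_t\le\ell_t\le\xi_t+1/N_t .
\end{equation}
Apply \eqref{eq:drift} and the Main Lemma to the light steps alone. They show that for every $g$ with $g(0)=0$,
\[
M^g_t=\sum_{u=1}^t\Bigl(\chi_u\bigl(\bar g(N_{u-1})-\bar g(N_u)\bigr)-\frac1L\langle G,g\rangle_{N_{u-1}}\Bigr)
\]
is an $(\cF_t)$-martingale.

\subsection{Estimates for one round}

\begin{lemma}\label{lem:moments}
Condition on $N_{t-1}=N$, where $N>L^{10}$.
\begin{itemize}
\item[\rm(a)] $L\,\E(\chi_t\ell_t^j)=O(1+\sqrt{q(N)})$ for $j=1,2,3$.
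\item[\rm(b)] $L\,\E(\chi_t\xi_t^2)=2\zeta_3+o(1)+O(\sqrt{q(N)})$.
\item[\rm(c)] If $N$ is good, then $(1-2\tau)N\le N_t\le(1-\tau)N$ with probability at least $1/(6L)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be absolutely continuous on the unit interval, with $\psi(0)=0$ and $\psi(u)=\psi(1-u)$. Write $\psi(d/N)$ as a telescoping sum over $1\le k\le\min\{d,N-d\}$. This gives
\[
\sum_{d<N}\Bigl(m(d)-\frac1d\Bigr)\psi\Bigl(\frac dN\Bigr)
=\sum_{1\le k\le N/2}\Bigl(\psi\Bigl(\frac kN\Bigr)-\psi\Bigl(\frac{k-1}N\Bigr)\Bigr)\bigl(\Delta(N-k)-\Delta(k-1)\bigr).
\]
The squares of the first factors sum to at most $\frac1N\int_0^{1/2}\psi'^2$, and those of the second factors sum to $Nq(N)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:compare}
\Bigl|\sum_{d<N}\Bigl(m(d)-\frac1d\Bigr)\psi\Bigl(\frac dN\Bigr)\Bigr|
\le\Bigl(q(N)\int_0^{1/2}\psi'(u)^2\,du\Bigr)^{1/2}.
\end{equation}

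Let $\psi_j(u)=u|\ln u|^j+(1-u)|\ln(1-u)|^j$. Its derivative is square integrable, and $L\,\E(\chi_t\ell_t^j)=\sum_{d<N}m(d)\psi_j(d/N)$. The Riemann sums $\sum_{d<N}\psi_j(d/N)/d$ converge to
\[
\int_0^1\frac{\psi_j(u)}u\,du=\int_0^1\frac{|\ln u|^j}{1-u}\,du=j!\sum_{k\ge1}k^{-j-1}.
\]
This proves (a), and also (b) with $\ell_t$ in place of $\xi_t$. By \eqref{eq:xi} and $\E(1/N_t)\le2/N$, we have $0\le L\,\E(\ell_t^2-\xi_t^2)\le4L(\ln N)/N=o(1)$. So (b) follows.

For (c), let $\psi(u)$ for $u\le1/2$ be the tent function of height $1$ supported on $\tau\le u\le2\tau$. The right-hand side of \eqref{eq:compare} is at most $2\tau^{3/2}$, while $\sum_{d<N}\psi(d/N)/d\ge1/4-o(1)$. So the steps with $\tau N\le\min\{d,N-d\}\le2\tau N$ have total probability at least $1/(5L)$. Each leads to the state $\max\{d,N-d\}$ with probability at least $1-2\tau$.
\end{proof}

\begin{lemma}\label{lem:rigid}
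If $N$ is rigid, then $\Delta$ varies by $O(\sqrt\tau)$ on the integers $x$ with $\sqrt\tau N\le x\le(1-\sqrt\tau)N$.
\end{lemma}

\begin{proof}
Take $N'$ as in the definition and put $p=N-N'$. For $0\le x<N'$, the point $y=N'-1-x$ is the mirror image of $x$ in $[0,N'-1]$, and also that of $x+p$ in $[0,N-1]$. Compare both $\Delta(x)$ and $\Delta(x+p)$ with $\Delta(y)$. The Cauchy--Schwarz inequality gives
\[
\sum_{x<N'}|\Delta(x+p)-\Delta(x)|\le N\sqrt{2q(N)}+N\sqrt{2q(N')}\le3\tau^2N .
\]
Since $p\ge\tau N$, there is a residue class modulo $p$ on which $\Delta$ varies by at most $3\tau$ within $[0,N-1]$. Each $x$ in the stated range lies between two members $z$ and $z+p$ of this class, with $(\sqrt\tau-3\tau)N\le z$ and $z+p<N$. As $G$ and $H$ are nondecreasing and $H(z+p)-H(z)\le p/z$, we have
\[
\Delta(z)-p/z\le\Delta(x)\le\Delta(z+p)+p/z .
\]
Finally, $p/z=O(\sqrt\tau)$.
\end{proof}

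\begin{lemma}\label{lem:variance}
In every state $N$ we have $q(N)=O(K^2)$, and the next increments of $M^H$ and $M^\Delta$ have variance $O(K^3/L)$. If $N$ is rigid, the next increment of $M^\Delta$ has variance $O(K^3\tau^{1/5}/L)$.
\end{lemma}

\begin{proof}
For $g\in\{H,\Delta\}$ put $c=g(\lfloor N/2\rfloor)$ and $w=\bigl(\frac1N\sum_{x<N}(g(x)-c)^4\bigr)^{1/4}$. Every block has $m$-mass at most $K$. Therefore
\[
|g(x)-c|=O\Bigl(K\ln\frac{2N}{x+1}\Bigr)\qquad(0\le x<N).
\]
It follows that $w=O(K)$, and for $g=\Delta$ that $q(N)\le2w^2=O(K^2)$. If $g=\Delta$ and $N$ is rigid, we use this pointwise bound only outside the range of Lemma~\ref{lem:rigid}. We get $w^4=O(\tau^2+K^4\sqrt\tau\ln^4(1/\tau))$, so $w^2=O(K^2\tau^{1/5})$.

It remains to bound the variance by $O(Kw^2/L)$. By H\"older's inequality, the mean of $g-c$ over any $vN$ points of $[0,N-1]$ has absolute value at most $v^{-1/4}w$. Consider a step $d<N$ and put $v=\min\{d,N-d\}/N$. With probability $v$ the new state is $vN$, and
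\[
|\bar g(N)-\bar g(vN)|\le2v^{-1/4}w .
\]
Otherwise the new state is $(1-v)N$. Then $\bar g$ changes by $v$ times the difference between the means of $g$ over the top $vN$ points and over the other points. This change is at most $2v^{3/4}w$ in absolute value. So the expected squared change is at most $8w^2\sqrt{d/N}$. The claim follows from $\sum_{d<N}m(d)\sqrt{d/N}=O(K)$.
\end{proof}

\subsection{Estimates for a whole run}

Define the accumulated defect and the progress made in heavy rounds by
\[
D_t=\frac1L\sum_{u=1}^tq(N_{u-1}),\qquad P_t=\sum_{u=1}^t(1-\chi_u)\xi_u .
\]
Let $S$ be the first $t$ at which $t=t_n$, or $t=U$, or $D_t>2\varepsilon L$, or $P_t>2\varepsilon L$. This is a stopping time. By Lemma~\ref{lem:variance}, we always have $D_S\le3\varepsilon L$.

\begin{lemma}\label{lem:run}
Outside an event of probability $o(1)$, the inequality $U\le t_n$ implies that $S=U\ge L^2/\zeta_2-O(L^{8/5})$ and
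\begin{equation}\label{eq:balance}
D_U+\frac r2\le\frac{\zeta_2U}L-L+M^H_U-M^\Delta_U+O(\ln L).
\end{equation}
\end{lemma}

\begin{proof}
In each round, $N_t<L^{-3}N_{t-1}$ has probability at most $L^{-3}$. Together with Lemma~\ref{lem:variance} and Doob's inequality, this shows that with probability $1-o(1)$,
\[
N_t\ge L^{-3}N_{t-1}\quad\text{and}\quad|M^H_t|+|M^\Delta_t|\le L^{3/5}\qquad\text{for all }1\le t\le L^2 .
\]
Assume that this holds and that $U\le t_n$.

We first bound $P_U$. A step $d<L^{-3}N_{t-1}$ must have been accepted, so it makes progress at most $2L^{-3}$. A step $d\ge N_{t-1}$ makes no progress. Any other step $d\in I_i$ starts below the state $2^{i+1}L^3$ and ends above $2^iL^{-3}$. Since the state never increases, all such steps from $I_i$ together make progress at most $\ln(2L^6)$. Hence
\[
P_U\le\frac2L+\frac rK\ln(2L^6)\le1+\frac r4 .
\]

Now let $\Phi=2H-G=H-\Delta$. We have $\bar\Phi(N_0)\ge2(L-1)-(L-r)$ and $\bar\Phi(N_U)\le20\ln L$. So $\bar\Phi$ decreases by at least $L+r-O(\ln L)$. Because $\bar G$ is nondecreasing, the heavy rounds account for at most $2P_U\le2+r/2$ of this decrease. Because
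\[
\langle G,\Phi\rangle_N=\|H\|_N^2-q(N)\le\zeta_2-q(N),
\]
the light rounds account for at most $M^H_U-M^\Delta_U+\zeta_2U/L-D_U$. This proves \eqref{eq:balance}.

The left-hand side of \eqref{eq:balance} is nonnegative, which gives the lower bound on $U$. The right-hand side is at most $2\varepsilon L$. Thus $D_U\le2\varepsilon L$ and $P_U\le1+\varepsilon L\le2\varepsilon L$, and so $S=U$.
\end{proof}

\begin{lemma}\label{lem:most}
The expected number of rounds $t\le S$ for which $N_{t-1}$ is not rigid is $O(\tau^5L^2)$. The expected total progress of the light rounds among them is $O(\tau^5L)$.
\end{lemma}

\begin{proof}
We only consider rounds $t\le S$. At most $LD_S/\tau^4\le3\tau^6L^2$ of them start in bad states. In a bad state we have $1+\sqrt q\le2q/\tau^4$. By Lemma~\ref{lem:moments}(a), the light rounds starting in bad states therefore make expected total progress $O(\E(D_S)/\tau^4)=O(\tau^6L)$.

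\emph{Mark} a round if it starts in a good, non-rigid state $N$ and ends between $(1-2\tau)N$ and $(1-\tau)N$. All states between $(1-3\tau)N$ and $(1-\tau)N$ are then bad. Before the next marked round, the chain must get below $(1-3\tau)N$. In doing so it makes progress at least $\tau$ in rounds that start in bad states and precede round $S$. The heavy rounds before round $S$ make total progress $P_{S-1}\le2\tau^{10}L$. Hence the expected number of marked rounds is at most $1+O(\tau^6L)/\tau=O(\tau^5L)$.

By Lemma~\ref{lem:moments}(c), the expected number of rounds starting in good, non-rigid states is at most $6L$ times as large. By Lemma~\ref{lem:moments}(a), each of them contributes expected light progress $O(1/L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:budget}}

Fix a real number $z$. Let $t_n=\lfloor L^2/\zeta_2+z\sigma L^{3/2}\rfloor$ and $\varepsilon=L^{-1/3}$. We show that
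\begin{equation}\label{eq:goal}
\Pr_{\har}(T\le t_n)\to\Pr(Z\le z)\quad\text{and}\quad\sup_\mu\Pr_\mu(T\le t_n)\le\Pr(Z\le z)+o(1).
\end{equation}
Uniformity in $t$ then follows, since all these probabilities are monotone in $z$ and the limit is a continuous distribution function.

For the first statement, carry out the rounds at the times of a Poisson process of rate $H_n$. The token then follows the harmonic descent chain. Its arrival time $Y$ is a sum of $T$ independent exponential variables, so $\E((H_nY-T)^2)=\E(T)=O(L^2)$. Also $H_n=L+O(1)$, and $L-\ln(R_0+1)$ is bounded in probability. The statement now follows from \eqref{eq:AP}.

For the second statement, take any sequence of strategies. By Lemmas~\ref{lem:variance} and~\ref{lem:most}, and since $\tau=L^{-1/30}$,
\begin{equation}\label{eq:MDelta}
\E\bigl((M^\Delta_S)^2\bigr)=O\bigl(K^3(\tau^{1/5}+\tau^5)L\bigr)=o(L).
\end{equation}
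Let $\widetilde M$ agree with $M^H$ up to time $S$ and continue with independent centered normal increments of variance $2\zeta_3/L$. By Lemma~\ref{lem:moments}(a),(b) and $q=O(K^2)$, the conditional variances of its first $t_n$ increments sum to
\[
\frac{2\zeta_3t_n}L+o(L)+O\Bigl(\frac1L\sum_{t=1}^S\sqrt{q(N_{t-1})}\Bigr)=\frac{2\zeta_3}{\zeta_2}L+o(L).
\]
Here we used that the argument of the $O$-term is at most $\sqrt{D_SS/L}=o(L)$. By Lemma~\ref{lem:moments}(a), the third absolute moments of these increments sum to $O(KL)=o(L^{3/2})$.

We use the martingale central limit theorem~\cite[Section 3.2]{HH} in the following form. Suppose that in a martingale difference array the sums of conditional variances tend in probability to a constant $v$, and the sums of third absolute moments tend to $0$. Then the row sums tend in distribution to $\sqrt v\,Z$. Since $2\zeta_3/\zeta_2=(\zeta_2\sigma)^2$, we get $\widetilde M_{t_n}/(\zeta_2\sigma\sqrt L)\to Z$.

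Suppose that $U\le t_n$ and that the conclusions of Lemma~\ref{lem:run} hold. Then $t_n-S=O(L^{8/5})$, so the normal increments added after time $S$ have total variance $O(L^{3/5})=o(L)$. Combining this with \eqref{eq:balance} and \eqref{eq:MDelta}, we see that outside an event of probability $o(1)$, the inequality $U\le t_n$ implies
\[
\widetilde M_{t_n}\ge L-\frac{\zeta_2t_n}L-o(\sqrt L)=-(z+o(1))\,\zeta_2\sigma\sqrt L .
\]
So $\Pr(U\le t_n)\le\Pr(Z\ge-z)+o(1)$, and \eqref{eq:TU} completes the proof of \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:unique}}

By Theorem~\ref{thm:budget}, we have $T\ge(1-o(1))L^2/\zeta_2$ with probability $1-o(1)$. With the hypothesis on the mean, this implies $\zeta_2T/L^2\to1$ in probability. By \eqref{eq:TU}, we can therefore choose $\varepsilon$ and $t_n$ so that $\Pr(U\le t_n)\to1$.

Call a round \emph{regular} if $N_{t-1}$ is rigid and $N_t\ge\tau^{1/4}N_{t-1}$. A light round that starts in a rigid state and is not regular has $\xi_t\le4\ell_t^2/\ln(1/\tau)$. By Lemma~\ref{lem:moments}(a), such rounds $t\le S$ make expected total progress $O(L/\ln(1/\tau))=o(L)$. Lemma~\ref{lem:most} gives the bound $o(L)$ for the light rounds that start in non-rigid states. By the proof of Lemma~\ref{lem:run}, with probability $1-o(1)$ we have $S=U$ and $P_U=o(L)$. The total progress up to time $U$ is at least $L-O(\ln L)$. Hence there is a run whose regular rounds make progress $L-o(L)$.

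Fix such a run, and measure sets of reals by $da/a$. By \eqref{eq:xi}, the real intervals from $N_t$ to $N_{t-1}$ of the regular rounds cover all of the range from $1$ to $n+1$, except for measure $o(L)$. So for all $a$ between $1$ and $n$ outside a set of measure $o(L)$, there is a rigid $N$ with $\tau^{1/4}N\le2ba\le N$. For large $n$, both $\lfloor a\rfloor$ and $\lfloor ba\rfloor$ then lie in the range of Lemma~\ref{lem:rigid}. Therefore, uniformly for these $a$,
\[
e(a):=L\sum_{a<d\le ba}\mu_n(d)-\ln b\;\ge\;G(\lfloor ba\rfloor)-G(\lfloor a\rfloor)-\ln b=o(1).
\]
As $e(a)\ge-\ln b$ everywhere, the negative part of $e$ has integral $o(L)$. Each $d$ is counted for a set of $a$ of measure at most $\ln b$, so $\int_1^ne(a)\,da/a\le0$. The positive part thus has integral $o(L)$ as well.\qed

\subsection{The reals and the ring}

In the continuous process of~\cite{DRWW10}, positions and steps are real numbers in $[0,n+1)$, the start is uniform, and the goal is to get below $1$. In one-sided greedy routing on a ring of $n+1$ nodes, each node has a link to its successor and one independent link whose length has distribution $\mu$. The distance $x$ to the target is initially uniform. It becomes $x-d$ if the current node's link has length $d\le x$, and $x-1$ otherwise.

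\begin{corollary}\label{cor:variants}
In both processes, the infimum of the expected number of rounds over all step distributions is $(6/\pi^2+o(1))(\ln n)^2$.
\end{corollary}

\begin{proof}
For the upper bounds, use $\har$. On the reals, the integer part of the position then performs the integer process. On the ring, the extra unit moves only increase the drift computed in Section~\ref{sec:upper}.

For the lower bounds, couple the given process with an integer process $R$. On the reals, round the starting point down and replace each step by an element of $[1,n]$ at distance at most $1$. On the ring, use the same start and the same steps. While both processes accept the same steps, their positions after $t$ rounds differ by at most $t+1$. So an arrival at time $t$, or a first disagreement in round $t+1$, requires $R_t$ to be within $t+2$ of $0$ or of its next step. For $t<U$ this has conditional probability $O((t+1)L^{-10})$. With probability $1-o(1)$, the given process therefore needs at least $\min\{U,L^2\}$ rounds. Now apply Lemma~\ref{lem:run} with $t_n=\lfloor L^2/\zeta_2\rfloor$.
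\end{proof}

\section{Lower bound for unimodal functions}\label{sec:unimodal}

Let $f\colon A\to\mathbb{R}$ be \emph{unimodal}, that is, strictly decreasing up to some point $x_0$ and strictly increasing from there on. Let $\mu$ be any distribution on $\Z$; it may depend on $f$. The token starts at a uniform point of $A$. On drawing $d$, it moves from $x$ to $x-d$ if $x-d\in A$ and $f(x-d)<f(x)$. Let $T$ be the number of rounds until it reaches $x_0$.

\begin{theorem}\label{thm:unimodal}
There is an absolute constant $C$ such that $\Pr(T\le t)\le C\sqrt t/\ln n$ for all $n\ge2$, all $t\ge1$, all unimodal $f$, and all $\mu$. In particular, $\E(T)=\Omega((\log n)^2)$.
\end{theorem}

\subsection{Intervals and potential}

Translate $A$ so that $x_0=0$. Extend $f$ to a unimodal function on $\Z$ whose new values exceed all the old ones. Then moves that leave $A$ are rejected automatically. A step $d>0$ is rejected at $x\le0$ and accepted at $x\ge d$, and $f(x)-f(x-d)$ increases on $[0,d]$. So there is a threshold $c_d\in[1,d]$ such that $d$ is accepted exactly at the points $x\ge c_d$. Negative steps behave symmetrically.

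Initially the token is \emph{on the right} if its position is nonnegative, and \emph{on the left} otherwise. It changes sides when it jumps strictly across $0$. Reveal the steps, the acceptances, and the sides. By induction, the position after $t$ rounds is then uniform on an interval $J_t$ consisting of nonnegative or of nonpositive integers. Indeed, let $J_t=[l,r]$ with $l\ge0$. Steps $d\le0$ are rejected throughout $J_t$. A step $d>0$ cuts $J_t$ into the parts
\begin{equation}\label{eq:parts}
x<c_d,\qquad c_d\le x<d,\qquad x\ge d,
\end{equation}
some of which may be empty. We learn which part contains the token, and that part stays in place or is translated.

For positive integers $\theta$ and $y$ define
\[
\rho(\theta)=\mu(\theta)+\sum_{d>0:\ c_d=\theta}\mu(d),\qquad
\nu(y)=\rho(y)+y^{-3/2}\sum_{1\le\theta\le y}\rho(\theta)\sqrt\theta .
\]
Define $\rho$ and $\nu$ on the negative integers symmetrically, using the negative steps, and put $\nu(0)=0$. The total mass of $\rho$ is at most $2$. Since $\sum_{y\ge\theta}y^{-3/2}\le3/\sqrt\theta$, the total mass of $\nu$ is at most $8$. Our potential is
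\[
\Psi_t=\nu\bigl(\{y\mid f(y)\le\max\nolimits_{x\in J_t}f(x)\}\bigr).
\]
It lies between $0$ and $8$ and never increases.

\begin{lemma}\label{lem:entropy}
Given the information revealed up to time $t$, let $\gamma_t$ be the expectation of $\ln(|J_t|/|J_{t+1}|)$ and let $\delta_t$ be the expectation of $\Psi_t-\Psi_{t+1}$. Then $\gamma_t=O(\sqrt{\delta_t})$, with an absolute constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Let $X_t=\ln((n+1)/|J_t|)\ge0$. Revealing the initial side gives $\E(X_0)\le\ln2$. Since $\sum_u\E(\delta_u)\le8$, Lemma~\ref{lem:entropy} and the Cauchy--Schwarz inequality yield $\E(X_t)=O(\sqrt t)$. By Markov's inequality,
\[
\Pr(T\le t)\le\E(1/|J_t|)\le\Pr\bigl(X_t\ge\tfrac12\ln n\bigr)+n^{-1/2}=O(\sqrt t/\ln n).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entropy}}

By symmetry, assume $J_t=[l,r]$ with $l\ge0$. If $l=r$, then $\gamma_t=0$, so let $l<r$. Put
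\[
a=\sum_{\max\{l,r/2\}<\theta\le r}\rho(\theta),\qquad
b=\sum_{l<\theta\le r/2}\rho(\theta)\,(\theta/r)^{3/4}.
\]

\paragraph{Bounding $\gamma_t$ from above.}
Given the step $d>0$, the expected decrease of $\ln|J_t|$ is the entropy of the partition \eqref{eq:parts}. This is at most the sum of the entropies of the two cuts at $\theta=c_d$ and $\theta=d$. A cut is trivial unless $l<\theta\le r$. In that case its lower part has relative size $u=(\theta-l)/(r-l+1)\le\theta/r$, and its entropy is $O(u^{3/4})$. Hence $\gamma_t=O(a+b)$.

\paragraph{Bounding $\delta_t$ from below.}
Suppose that $d>0$ is drawn and that $\theta\in\{c_d,d\}$ satisfies $l<\theta\le r$. Let
\[
Q_\theta=[\max\{\theta,\,r-\theta+1\},\,r].
\]
Every $y\in Q_\theta$ is counted in $\Psi_t$, and it satisfies $y\ge c_d$ and $y>r-d$. In the three cases of \eqref{eq:parts}, the new value of $f$ is, respectively,
\[
f(x)<f(y),\qquad f(x-d)\le f(c_d-d)<f(c_d)\le f(y),\qquad f(x-d)\le f(r-d)<f(y).
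\]
So $y$ is not counted in $\Psi_{t+1}$. Each step has two cuts, and therefore
\[
\delta_t\ge\frac12\sum_{l<\theta\le r}\rho(\theta)\,\nu(Q_\theta).
\]
For $\theta>r/2$ we have $Q_\theta=[\theta,r]$. Since $\nu\ge\rho$, these terms contribute at least $a^2/2$ to the sum. For $\theta\le r/2$, the set $Q_\theta$ consists of $\theta$ points $y$ with $r/2<y\le r$. By the second term in the definition of $\nu$, these terms contribute at least
\[
\Bigl(\sum_{l<\theta\le r/2}\rho(\theta)\,\frac\theta r\Bigr)\Bigl(\sum_{l<\theta\le r/2}\rho(\theta)\sqrt{\frac\theta r}\Bigr)\ge b^2,
\]
where we used the Cauchy--Schwarz inequality. Thus $\delta_t\ge(a^2+b^2)/4$, and the lemma follows.\qed

\section{Open problems}

1. The bounds \eqref{eq:main} leave the term of order $\log n$ undetermined, and by Remark~\ref{rem:second} the harmonic distribution is not optimal at that order. Does $\bigl(\min_\mu\E_\mu(T)-\frac6{\pi^2}(\ln n)^2\bigr)/\ln n$ converge, and if so, to what?

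\medskip\noindent
2. Theorem~\ref{thm:unimodal} gives only the order of growth. What is the best leading constant when the minimum can be approached from both sides, for example for $f(x)=|x-\lfloor n/2\rfloor|$?

\end{document}
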